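\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,fullpage}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{Def}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\MD}{\mathrm{MD}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\title{The extended Haagerup modular data is determined by its dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every modular tensor category with the same global dimension as the centre of the extended Haagerup subfactor has the same $S$ and $T$ matrices. Nothing is assumed about rank, central charge or unitarity. We also classify the modular data obtained by adding, to an irreducible principal series representation of $\SL(2,\bbZ_p)$, any representation of dimension at least two and conductor prime to $p$. There are only six possibilities, so the infinite family suggested by Gannon and Morrison does not exist. Finally, we characterise one of the extended Haagerup fusion categories by its dimension and rank.
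\end{abstract}

\maketitle

\section{Introduction}

The extended Haagerup subfactor \cite{BMPS} has so far resisted every attempt to place it in a family. Its even parts are unitary fusion categories $EH1$ and $EH2$, of ranks 6 and 8, and of global dimension
\[
\cD=\frac{65}{7-5\eta}=570.2468\ldots,\qquad \eta=2\cos\frac{4\pi}{13}+2\cos\frac{6\pi}{13}.
\]
Their Morita class contains exactly two more fusion categories \cite{GMPPS}.

Gannon and Morrison \cite{GM} computed the modular data of the common centre. They started from the restriction matrices of Morrison--Walker \cite{MW}, which supply the rank, the dimensions of all 22 simple objects, and two modular invariants, and they finished with a computer calculation. The representation of $\SL(2,\bbZ)$ they found is the sum of a principal series at 13, the Steinberg representation at 5, and three trivial representations. They asked whether varying the two primes produces an infinite sequence of modular data. For the Haagerup subfactor such sequences exist \cite{EG,GI}, and infinite families of the underlying fusion categories have now been constructed \cite{Hua,GSY}.

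Our main result, Theorem \ref{thm:main}, is that the number $\cD$ is the only input needed: \emph{every modular tensor category of global dimension $\cD^2$ has the extended Haagerup modular data}. The proof can be checked by hand, and gives $S$ in terms of Gauss periods and Kloosterman sums. It rests on an inequality for cubic Gauss sums in which $\cD$ attains equality.

We also answer the question about infinite sequences, negatively. Theorem \ref{thm:list} allows any prime $p$ and any irreducible principal series at $p$, together with an arbitrary complement of dimension at least two and conductor prime to $p$. A Frobenius--Schur indicator forces $p=m^2+3m+9$, and the global dimension then solves a Thue equation studied by Hoshi \cite{Hos}. Six pairs of matrices remain. Extended Haagerup is the largest, and its closest relative is $F_4$ at level 4.

Reconstruction of modular data from congruence representations has been developed systematically in \cite{NRWW,NRW}. The numerical census \cite{Atlas} reaches rank 22, although without a certificate of completeness. Our theorems have no bound on the rank. The nearest precedent we know for Theorem \ref{thm:list} is Yu's result \cite{Yu1} that two irreducible Weil representations, of dimensions $(p+1)/2$ and $(q+1)/2$, add up to modular data only if $|p-q|=4$. For classification by global dimension, see \cite{Ost,Yu2}.

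One would most like to know that $\cD$ determines the category itself, up to Morita equivalence. We do not prove this. In Section \ref{sec:fusion} we show that a unitary fusion category of dimension $\cD$ has rank 6 or 8, and that in rank 6 it is $EH1$.

\section{Background}

We write $\xi_m=\exp(2\pi\sqrt{-1}/m)$ and $\bbZ_N=\bbZ/N\bbZ$. For $n\in\bbZ_N^\times$, the inverse of $n$ is $\bar n$, and $\sigma_n$ is the automorphism $\xi_N\mapsto\xi_N^n$.

\subsection{Modular data and congruence representations}

Modular tensor categories are spherical, but not necessarily unitary; see \cite{EGNO}. Such a category $\cC$ has a set $\Phi$ of simple objects, dimensions $d_x$, a diagonal matrix $\theta$ of twists, a charge conjugation $C$, and a symmetric matrix $\tilde S$ with $\tilde S_{1x}=d_x\ne0$. Put $\dim\cC=\sum d_x^2$ and $p_+=\sum d_x^2\theta_x$. Then $\tilde S^2=(\dim\cC)C$, $(\tilde S\theta)^3=p_+\tilde S^2$, and $p_+^2/\dim\cC$ is a root of unity.

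A \emph{modular representation} of $\cC$ is a representation $\rho$ of $\SL(2,\bbZ)$ on $\bbC^\Phi$ in which
$S=\rho\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\rho\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$
are scalar multiples of $\tilde S$ and $\theta$. It is unitary. A \emph{signed object} is a vector $\pm x$ with $x\in\Phi$. Inner products are conjugate-linear in the first variable, and $S(x,y)=\langle x,Sy\rangle$.

\begin{prop}[\cite{NS10,DLN,BNRW}]\label{prop:galois}
Let $\rho$ be a modular representation and $N$ the order of $T$. Then $\rho$ has conductor $N$, so factors through $\SL(2,\bbZ_N)$, and it has entries in $\bbQ[\xi_N]$. For $l\in\bbZ_N^\times$, the matrix $G_l=\rho(\mathrm{diag}(\bar l,l))$ is a signed permutation matrix, and
\[
\sigma_l(S)=G_l^{-1}S=SG_l,\qquad G_l^{-1}TG_l=T^{l^2}.
\]
The entries of $\tilde S$ lie in the field generated by the twists. The primes dividing the order of $\theta$ are those dividing the norm of $\dim\cC$ (Cauchy's theorem).
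\end{prop}

Applying $\sigma_n$ to $STS=T^{-1}ST^{-1}$ gives
\begin{equation}\label{eq:bruhat}
ST^nS=T^{-\bar n}\,\sigma_{\bar n}(S)\,T^{-\bar n}\qquad(n\in\bbZ_N^\times).
\end{equation}

Suppose now that $S^2=C$, so that $S=\pm\tilde S/\sqrt{\dim\cC}$. Verlinde's formula says that the numbers $\sum_wS_{xw}S_{yw}\overline{S_{zw}}/S_{1w}$ are the fusion coefficients. The ratios $S_{xw}/S_{1w}$ are algebraic integers, and hence so is $S_{1w}^{-2}=\sum_x|S_{xw}/S_{1w}|^2$.

The Frobenius--Schur indicator $\nu_2(x)$ is $\pm1$ if $x$ is self-dual and $0$ otherwise. It is given by Bantay's formula $\nu_2(x)=\sum_{y,z}N_{yz}^xS_{1y}S_{1z}\theta_y^2\theta_z^{-2}$ \cite{Ban,NS07}. Substituting Verlinde's formula, we obtain
\begin{equation}\label{eq:FS}
\nu_2(x)=\langle Sx,Y\rangle,\qquad Y=\sum_{w\in\Phi}\frac{|(ST^2S)_{1w}|^2}{S_{1w}}\,w.
\end{equation}

\subsection{Cubic periods}\label{sec:periods}

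Let $p\equiv1\pmod 3$ be prime, $\psi(x)=\xi_p^x$, and let $\lambda(x)=\xi_3^{\ind x}$ be a cubic character of $\bbZ_p^\times$. For $i\in\bbZ_3$ put
\[
\eta_i=\sum_{\ind x=-i}\psi(x),\qquad g=\sum_{x\ne0}\lambda(x)\psi(x),\qquad v_i=\frac{\eta_{i+1}-\eta_{i+2}}p .
\]
The following facts are classical; see \cite{BEW} for the Gauss sums. The $\eta_i$ form an integral basis of the cubic field $K\subset\bbQ[\xi_p]$. The only ramified prime is $(p)=\fp^3$, and the different is $\fp^2$. We have $|g|^2=p$, $\sigma_l(\eta_i)=\eta_{i-\ind l}$, and
\[
\eta_i+\tfrac13=\tfrac23\re(\xi_3^ig),\qquad \Tr\eta_i=-1,\qquad \Tr(\eta_i\eta_j)=p\delta_{ij}-\tfrac{p-1}3 .
\]
Write $4p=L^2+27M^2$ with $L\equiv1\pmod3$ and $M>0$. Then $\eta_i+\frac13$ is a root of $Z^3-\frac p3Z-\frac{pL}{27}$, and $\eta_0-\eta_1$ has norm $\pm pM$.

For $p=13$ we take $\ind2=1$. Then $M=1$, and
\[
(\eta_0,\eta_1,\eta_2)\approx(0.273891,\,-2.651093,\,1.377203)
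\]
are the roots of $Z^3+Z^2-4Z+1$. We have $1/\cD=(7-5\eta_2)/65$, as in \cite[\S5]{GM}. Since $7-5\eta_2$ has norm 13,
\begin{equation}\label{eq:D}
(\cD)=5\fp^2,\qquad \frac1\cD=\frac2{15}-\frac{\eta_2+1/3}{13},\qquad\Tr\frac1\cD=\frac25 .
\end{equation}

\subsection{The principal series}

For any character $\lambda$ of $\bbZ_p^\times$, let $\pi_\lambda$ be the representation of $\SL(2,\bbZ_p)$ induced from the corresponding character of the upper triangular subgroup. When $\lambda^2\ne1$ it is irreducible, and $\pi_\lambda\cong\pi_{\bar\lambda}$. Each $\psi(t)$ with $t\neq0$ is then a simple eigenvalue of $T$, and the $T$-fixed vectors form a plane on which $G_l$ has eigenvalues $\lambda(l)^{\pm1}$.

When $\lambda$ is cubic, $S^2=1$ on $\pi_\lambda$, and Appendix \ref{app} gives an orthonormal basis $f_+,f_-,f_t$ ($t\in\bbZ_p^\times$) in which
\begin{equation}\label{eq:model}
\begin{gathered}
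Tf_\pm=f_\pm,\qquad Tf_t=\psi(t)f_t,\qquad G_lf_\pm=\lambda(l)^{\mp1}f_\pm,\qquad G_lf_t=f_{l^2t},\\
Sf_+=\frac gp\Big(f_-+\sum_t\lambda(t)f_t\Big),\qquad Sf_-=\frac{\bar g}p\Big(f_++\sum_t\bar\lambda(t)f_t\Big),\qquad S(f_t,f_{t'})=\frac{\mathrm{Kl}(tt')}p .
\end{gathered}
\end{equation}
Here $\mathrm{Kl}(n)=\sum_{xy=n}\lambda(x/y)\psi(x+y)$ is a real, twisted Kloosterman sum.

\section{Basic lemmas}

Let $\rho$ be a modular representation of conductor $N$. For a prime $\ell$, let $N_\ell$ be the $\ell$-part of $N$ and $\Gamma_\ell=\SL(2,\bbZ_{N_\ell})$. Then $\SL(2,\bbZ_N)=\prod\Gamma_\ell$, and correspondingly $S=\prod S_\ell$ and $T=\prod T_\ell$. Let $P_\ell$ be the projection onto the $T_\ell$-fixed vectors.

\begin{lem}\label{lem:borel}
Let $\ell$ be an odd prime dividing $N$, and $\chi$ a character of $\bbZ_\ell^\times$. Suppose $T_\ell v=v$, and $G_lv=\chi(l)v$ whenever $l\equiv1\pmod{N/N_\ell}$. Let $v'$ be the projection of $v$ to the vectors fixed by the kernel of $\Gamma_\ell\to\SL(2,\bbZ_\ell)$, and $v''$ its projection to the vectors fixed by $\Gamma_\ell$.
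\begin{enumerate}[(a)]
\item If $\chi$ is cubic, then $\|P_\ell S_\ell v\|=\|v'\|/\sqrt\ell$. If $v'\neq0$, it generates a copy of $\pi_\chi$ under $\Gamma_\ell$.
\item If $\chi=1$, then $P_\ell S_\ell v=v''-(v'-v'')/\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $P_\ell S_\ell v$ is the average of the $T_\ell^mS_\ell v$. By the Bruhat decomposition, it is a constant multiple of $\sum_\gamma\chi(c_\gamma)^{\pm1}\rho(\gamma)v$, summed over those $\gamma\in\Gamma_\ell$ whose lower left entry $c_\gamma$ is a unit. The weights depend only on $\gamma$ modulo $\ell$, so we may replace $v$ by $v'$.

By Frobenius reciprocity, $v'$ generates a quotient of $\pi_{\chi^{\pm1}}$. In case (a), $v'$ is therefore a multiple of $f_+$ or $f_-$, and we use \eqref{eq:model}. In case (b), $\pi_1$ is the permutation representation on the projective line, and $v'-v''$ is a multiple of $\ell\delta_\infty-\sum_{x\ne\infty}\delta_x$. On this vector $P_\ell S_\ell$ acts as $-1/\ell$.
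\end{proof}

\begin{Def}
We say $\rho$ is in \emph{standard position} at $p$ if $T=\theta$, $S^2=C$, and there are three orthogonal signed objects $e_0,e_1,e_2$, one of which is the unit $e_o=1$, such that the plane $\{\sum c_ie_i:\sum c_i=0\}$ is the space of $T$-fixed vectors of a subrepresentation $W\cong\pi_\lambda$, with $\lambda$ cubic.
\end{Def}

In standard position the $e_i$ have twist 1, and $e=(e_0+e_1+e_2)/\sqrt3$ is orthogonal to $W$. Put $a=S(e,e)$, and $k_x=\frac13\sum_iS(e_i,x)$ for the simple objects $x\ne\pm e_i$.

\begin{lem}\label{lem:standard}
In standard position we may number the $e_i$, and choose the basis \eqref{eq:model} of $W$, so that the $f_t$ are real vectors and the following hold.
\begin{enumerate}[(a)]
\item There is a $z\in\bbC$ with $|z|=1$ such that $S(e_i,e_j)=u_{i+j}$ and $S(e_i,f_t)=w_{i+\ind t}$, where
\[
u_i=\frac a3+\frac2{3p}\re(z^2\xi_3^ig),\qquad w_i=\frac2{\sqrt3\,p}\re(z\xi_3^ig).
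\]
\item $G_le_i=e_{i-\ind l}$. So for each $x\in\Phi$ the numbers $S(e_i,x)$ lie in $K$, and the Galois group permutes them as it permutes the $\eta_i$. In particular $a,k_x\in\bbQ$.
\item $\langle Se,T^nSe\rangle=a$ for all $n\in\bbZ_N^\times$, and
\[
\sum_xk_x^2=\frac{1-a^2}3,\qquad\sum_xk_x^2\theta_x=\frac{a(1-a)}3 .
\]
The twists $\theta_x$, weighted by $k_x^2$, are invariant under $\theta\mapsto\theta^{l^2}$ for all $l\in\bbZ_N^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
Complex conjugation inverts $S$ and $T$. It preserves $W$, because $W$ is generated by real vectors. The antilinear map fixing each $f_t$ and exchanging $f_+$ with $f_-$ also inverts $S$ and $T$. By Schur's lemma, the two maps agree once we multiply the basis by a phase.

The signed permutation $G_l$ acts on the plane spanned by $f_\pm$ as a rotation of order dividing 3, so it permutes the $e_i$ cyclically and without signs. Numbering the $e_i$ suitably, we get (b) and
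\[
\sqrt3\,e_i=e+z\xi_3^if_++\bar z\xi_3^{-i}f_- .
\]
Now (a) follows from \eqref{eq:model}. Finally $Se=ae+\sqrt3\sum k_xx$ is a unit vector fixed by every $G_l$, and $S^2e=G_{-1}e=e$. Together with \eqref{eq:bruhat}, this gives (c).
\end{proof}

Shifting the numbering of the $e_i$ multiplies $z$ by a cube root of unity, and negating the basis of $W$ negates $z$. When $z=\sqrt{-1}$ we have
\begin{equation}\label{eq:uv}
u_i=\frac a3-\frac{\eta_i+1/3}p,\qquad w_i=v_i .
\end{equation}

\begin{lem}\label{lem:sum}
Assume standard position, and let $\kappa\in\bbZ_3$. Suppose a vector $Y$ satisfies $\langle f_t,Y\rangle=w_{j+\kappa}^2/w_j$ for all $t$, where $j=o+\ind t$. Then $\langle Sf_t,Y\rangle$ depends only on $\ind t$. The sum of its three values is $0$ if $\kappa=0$, and $-1/(p^2w_0w_1w_2)$ otherwise.
\end{lem}

\begin{proof}
The first claim follows from $Sf_t=\sum_iw_{i+\ind t}e_i+\frac1p\sum_{t'}\mathrm{Kl}(t')f_{t'/t}$. Since $\sum_iw_i=0$ and $\sum_n\mathrm{Kl}(n)=|g|^2=p$, the vector $\sum_tf_t$ is fixed by $S$. So the three values add up to $\sum_jw_{j+\kappa}^2/w_j$. This vanishes for $\kappa=0$. For $\kappa\ne0$, the relation $\sum w_i=0$ makes it equal to $-(\frac12\sum w_i^2)^2/(w_0w_1w_2)$, and $\sum w_i^2=2/p$.
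\end{proof}

\section{The group of $p-1$}

In this section and the next, $\cC$ has a modular representation of the form
\begin{equation}\label{eq:shape}
\rho\cong\pi_\lambda\oplus\tau,\qquad\lambda^2\ne1,\quad\dim\tau\ge2,\quad\text{$\tau$ of conductor prime to $p$}.
\end{equation}

\begin{prop}\label{prop:cubic}
The character $\lambda$ is cubic, $\rho$ is in standard position, and the $f_t$ are signed objects. The remaining simple objects form a nonempty set $X$ orthogonal to $W$. Moreover $M=1$, and we may assume \eqref{eq:uv}.
\end{prop}

\begin{proof}
Let $l$ be a primitive root modulo $p$ with $l\equiv1\pmod{N/p}$. Consider the simple objects whose $T$-eigenvalue has order prime to $p$. They span the sum of $\tau$ and the $T$-fixed plane of $\pi_\lambda$. On this space $G_l$ is a signed permutation with eigenvalues $\lambda(l),\bar\lambda(l),1,\dots,1$, and $\lambda(l)$ is not real. A signed cycle has characteristic polynomial $Z^k\pm1$. So there is exactly one nontrivial cycle, with polynomial $Z^2+1$ or $Z^3-1$.

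In the first case $\pi_\lambda$ is spanned by simple objects. Then $S$ is block diagonal, contradicting $S_{1x}\ne0$. So $\lambda$ is cubic, and $G_l$ cycles three signed objects $e_i$, on which $T=1$. The set $X$ of objects fixed by $G_l$ lies in $\tau$, and has $\dim\tau-1$ elements. The other $p-1$ objects lie in $\pi_\lambda$. As $S$ has a zero block between these last two sets, the unit is one of the $\pm e_i$, and we may take the sign to be $+$. Thus $T=\theta$. Since $S^2$ is a multiple of $C$ and is the identity on $\pi_\lambda$, it equals $C$. This is standard position, and the real unit vectors $f_t$ are signed objects.

Choose $n\in\bbZ_N^\times$ with $n\equiv2\pmod p$. On $W$ we have $T^n=T^2$, so \eqref{eq:bruhat} gives
\[
|\langle f_t,ST^2Se_o\rangle|=|w_{o+\ind t+\kappa}|,\qquad\kappa=\ind2 .
\]
Thus Lemma \ref{lem:sum} applies to the vector $Y$ of \eqref{eq:FS}. Each $f_t$ is the only object with its twist, so is self-dual, and $\langle Sf_t,Y\rangle=\pm1$. Hence $\kappa\ne0$, and
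\[
\nu:=-1/(p^2w_0w_1w_2)\in\{\pm1,\pm3\}.
\]
The $pw_i\in K$ are the roots of $Z^3-pZ+p/\nu$. If $\nu=\pm3$, they have 3-adic valuation $-1/3$, which is impossible because 3 is unramified in $K$.

So $pw_0$ is an integer of $K$, of trace 0 and norm $\pm p$. Write $pw_0=\sum n_i\eta_i$. Then $\sum n_i=0$, and $2p=\Tr(p^2w_0^2)=p\sum n_i^2$. Therefore $pw_0$ is a difference of two periods, and its norm shows that $M=1$. By Lemma \ref{lem:standard}(b), $w_i=\pm v_{i+k}$ for a fixed sign and a fixed $k$. Thus $z=\pm\sqrt{-1}\,\xi_3^k$, and we can normalise to $z=\sqrt{-1}$.
\end{proof}

We need the following result on $F_m(x,y)=x^3-mx^2y-(m+3)xy^2-y^3$.

\begin{prop}[{Hoshi \cite[Corollary 1.6]{Hos}}]\label{prop:hoshi}
For integers $m\ge-1$, the equation $F_m(x,y)=m^2+3m+9$ has integer solutions only when $m\in\{-1,1,3,5,12,66,1259\}$. For $m=-1$ they are $(2,1)$, $(1,-3)$, $(-3,2)$. For $m=1$ they are $(-5,-2)$, $(-2,7)$, $(7,-5)$.
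\end{prop}

\begin{prop}\label{prop:table}
We have $u_i=(c-r\eta_i)/(pr)$, where $(p,c,r)$ and $a$ appear in the following table.
\[
\begin{array}{c|ccccc}
(p,c,r)&(7,-3,2)&(7,-1,3)&(13,-5,2)&(13,7,5)&(13,2,7)\\\hline
a&-1/2&0&-1/2&2/5&1/7
\end{array}
\]
\end{prop}

\begin{proof}
By \eqref{eq:uv}, $u_i$ has this form for some coprime integers $c$ and $r>0$, and $a=(3c+r)/(pr)$. The ratios $u_i/u_j$ are Galois conjugates of dimensions, up to sign, so they are all algebraic integers and hence units. The ideal $I=(c-r\eta_0)$ is therefore Galois invariant. It contains $r(\eta_0-\eta_1)$ and is coprime to $r$, so it divides $(\eta_0-\eta_1)=\fp$.

Apply Verlinde's formula to the three vectors $\sum e_i$, $\sum\xi_3^ie_i$ and $\sum\xi_3^{-i}e_i$. The image under $S$ of the first vanishes at every $f_t$, and the images of the other two vanish on $X$. Only the $e_j$ contribute, and we find that
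\[
\sum_j\frac{a\,|\sum_i\xi_3^iu_i|^2}{u_j}=\frac{\Tr(u_0)\Tr(u_0^{-1})}p
\]
is an integer. If $c-r\eta_0$ were a unit, its three conjugates would be congruent and invertible modulo $\fp$. The numerator would then be $9$ modulo $\fp$, a contradiction. So $c-r\eta_0$ has norm $\pm p$.

Since $M=1$, we have $p=m^2+3m+9$ with $2m+3=|L|$. If $\varrho$ is a root of $F_m(Z,1)$, then $\varrho-m/3$ is a root of $Z^3-\frac p3Z-\frac{p|L|}{27}$. Comparing with Section \ref{sec:periods}, we see that the periods are $\pm\varrho$ plus an integer. So $F_m$ represents $p$. Among the values of $m$ in Proposition \ref{prop:hoshi}, only $-1$ and $1$ make $m^2+3m+9$ prime. The periods are $\varrho$ for $p=7$ and $-\varrho$ for $p=13$. We obtain the five triples in the table, and $(7,2,1)$. The last has $a=1$, which is excluded by Lemma \ref{lem:standard}(c) because $k_x=S_{1x}\ne0$ for $x\in X$.
\end{proof}

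\section{The remaining objects}

\begin{Def}\label{def:MD}
Let $(p,r)$ be one of $(7,2)$, $(7,3)$, $(13,2)$, $(13,5)$, and put $u_i=\frac13-\frac1r-\frac{3\eta_i+1}{3p}$. The pair $\MD(p,r)$ acts on the basis
\[
e_0,e_1,e_2,\qquad f_t\ (t\in\bbZ_p^\times),\qquad\alpha_1,\dots,\alpha_{r-2},\qquad\beta_1,\dots,\beta_{r-1}.
\]
The twists of $e_i,f_t,\alpha_j,\beta_j$ are $1,\psi(t),1,\xi_r^j$, and $S$ is the symmetric matrix with
\begin{align*}
S(e_i,e_j)&=u_{i+j},&S(e_i,f_t)&=v_{i+\ind t},&S(f_t,f_{t'})&=\mathrm{Kl}(tt')/p,\\
S(\alpha_i,\alpha_j)&=\delta_{ij}-\tfrac1r,&S(\alpha_i,\beta_j)&=-\tfrac1r,&S(\beta_i,\beta_j)&=\tfrac1r\textstyle\sum_{n\in\bbZ_r^\times}\xi_r^{n+ij\bar n},
\end{align*}
and $S(e_i,x)=1/r$, $S(f_t,x)=0$ for $x=\alpha_j,\beta_j$. The two pairs $\MD^\pm(7,3)$ are obtained from $\MD(7,3)$ by replacing $\alpha_1,\beta_1,\beta_2$ with $x_1,x_2,x_4$, where $x_j$ has twist $\xi_9^{\pm j^2}$ and $S(x_j,x_k)=\frac23\cos(4\pi jk/9)$.
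\end{Def}

\begin{prop}\label{prop:rest}
Suppose the conclusions of Propositions \ref{prop:cubic} and \ref{prop:table} hold. Then $r\ne7$, and in a basis of signed objects $(S,T)$ is $\MD(p,r)$, or possibly $\MD^\pm(7,3)$ when $r=3$.
\end{prop}

\begin{proof}
We have $(1/S_{11})=r\fp^2$. For $x\in X$, both $k_x/S_{11}=d_x$ and $1/k_x$ are algebraic integers, and $|k_x|<1$. So $k_x=\pm1/r$, and we choose signs to make $k_x=1/r$. By Cauchy's theorem the twists in $X$ have order a power of $r$.

If $r=7$, then $N$ is odd, and \eqref{eq:bruhat} gives $|(ST^2S)_{1w}|=|S(e_{o+1},w)|$ for all $w$. For $x\in X$, the equation $(S^2)_{x1}=0$ reads $\sum_{w\in X}S_{xw}=-a$. So \eqref{eq:FS} becomes
\[
\pm\nu_2(x)=\frac17\Big(\sum_i\frac{u_{i+1}^2}{u_i}-a\Big).
\]
Here $91(u_0,u_1,u_2)\approx(0.082766,\,20.557654,\,-7.640420)$, and the right side is $\frac17(\frac{393}7-\frac17)=8$. This is impossible.

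In the other cases $a=(r-3)/r$, and Lemma \ref{lem:standard}(c) gives $|X|=2r-3$ and $\sum_X\theta_x=r-3$. The multiset of these twists is invariant under $\theta\mapsto\theta^{l^2}$.
\begin{itemize}
\item For $r=2$, the single twist is $-1$.
\item For $r=3$, the twists form a coset of the cube roots of unity. A root of order $27$ or more has an orbit of size at least 9. So they are $\{1,\xi_3,\xi_3^2\}$ or $\{\xi_9^{\pm j^2}:j=1,2,4\}$, for one choice of sign.
\item For $r=5$, a root of order $25$ or more has an orbit of size at least 10. So we have seven fifth roots of unity with sum 2, namely $1,1,1,\xi_5,\xi_5^2,\xi_5^3,\xi_5^4$.
\end{itemize}
For $x\in X$, the $(x,1)$ entries of $S^2=C$ and of \eqref{eq:bruhat} give
\begin{equation}\label{eq:X}
\sum_{w\in X}S_{xw}=-a,\qquad\sum_{w\in X}S_{xw}\theta_w^n=\theta_x^{-\bar n}-a\quad(r\nmid n).
\end{equation}
When the twists have order 9, the equations for $n=0,1,2$ form a nonsingular Vandermonde system. The entries of $\MD^\pm(7,3)$ solve it, as one sees by completing the square.

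Otherwise, Fourier inversion of \eqref{eq:X} over $\bbZ_r$ gives the stated values of $S(x,\beta_j)$, and $\sum_jS(\alpha_i,\alpha_j)=2/r$. Consequently the span of the differences $\alpha_i-\alpha_j$ is invariant under $S$. On it $T=1$, so $(ST)^3=S^2$ forces $S=1$. This determines $S(\alpha_i,\alpha_j)$.
\end{proof}

Combining Propositions \ref{prop:cubic}, \ref{prop:table} and \ref{prop:rest}, we have proved the following.

\begin{thm}\label{thm:list}
Suppose a modular tensor category has a modular representation of the form \eqref{eq:shape}. Then $\lambda$ is cubic, and in a basis of signed objects $(S,T)$ is one of
\[
\MD(7,2),\quad\MD(7,3),\quad\MD^+(7,3),\quad\MD^-(7,3),\quad\MD(13,2),\quad\MD(13,5),
\]
of ranks $10,12,12,12,16,22$ respectively. The unit is one of the $e_i$.
\end{thm}

The three choices of unit are Galois conjugate, since $\sigma_{l^2}$ acts on $(S,T)$ as conjugation by $G_l$. The signs are not a further ambiguity. The Frobenius--Perron dimensions are the ratios $S_{xw}/S_{1w}$ for a $w$ minimising $|S_{1w}|$. In each case this $w$ is unique, and positivity of the ratios fixes all the signs.

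In particular, we can answer the question in \cite[Appendix B]{GM}.

\begin{cor}
Let $p\ne r$ be primes, $\lambda^2\neq1$, and let $\mathrm{St}_r$ be the Steinberg representation of $\SL(2,\bbZ_r)$. If $\pi_\lambda\oplus\mathrm{St}_r\oplus1^{\oplus n}$ is a modular representation, then $(p,r,n)$ is $(7,2,0)$, $(7,3,1)$, $(13,2,0)$ or $(13,5,3)$.
\end{cor}

The cases with $r=2$ come from quantum groups: $\MD(13,2)$ from $F_4$ at level 4, and $\MD(7,2)$ from the adjoint subcategory of $\mathfrak{sp}_6$ at level 3. Both have central charge divisible by 8, and their twists are $1,1,1,-1$ and each primitive $p$-th root of unity once. Both have a cubic irrational dimension ($7.302\ldots$ and $5.604\ldots$), so some $G_l$ has a non-real eigenvalue on the $T$-fixed vectors. This forces \eqref{eq:shape}. The three entries of rank 12 lie in the range of the computer searches \cite{NRW,Atlas}, and we make no claim here about their realisation.

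\section{Galois action and the conductor}

From now on $p=13$, and $\cC$ is any modular tensor category with $\dim\cC=\cD^2$.

By Cauchy's theorem, $\theta$ has order $N=N_5N_{13}$ with both factors nontrivial. So $p_+/\cD$ is a root of unity in $\bbQ[\xi_N]$, and we can write $p_+=\epsilon\cD\zeta^3$ with $\epsilon=\pm1$ and $\zeta^N=1$. Then $S=\epsilon\tilde S/\cD$ and $T=\theta/\zeta$ define a modular representation $\rho$ of conductor $N$, with $S^2=C$.

Let $R$ be the average of $T^n$ over $n\in\bbZ_N^\times$. It is diagonal, with $R_{xx}=1,-\frac14,-\frac1{12},\frac1{48}$ when $T_{xx}$ has order $1,5,13,65$ respectively, and $R_{xx}=0$ otherwise.

Let $\cO$ be the orbit of the vector $1$ under the $G_l$, and $H\subset\bbZ_N^\times$ its stabiliser. We have
\begin{equation}\label{eq:orbit}
S(G_l1,G_m1)=\sigma_{lm}(S_{11}),\qquad S_{11}=\epsilon/\cD .
\end{equation}
No conjugate of $S_{11}$ equals $-S_{11}$, so $\cO$ is an orthonormal set of signed objects. Elements of $H$ fix $S_{11}$, so are cubes modulo 13, and $|\cO|=3h$ for an integer $h$. Let $y$ be the sum of the vectors in $\cO$, scaled to have norm 1. By \eqref{eq:D} and \eqref{eq:orbit},
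\begin{equation}\label{eq:y}
S(y,y)=2\epsilon h/5 .
\end{equation}
Since $S$ is unitary, $h\le2$.

\begin{lem}\label{lem:unit}
The order of $T_{11}$ is prime to 13.
\end{lem}

\begin{proof}
Suppose not. For $l\in H$ we have $T_{11}^{l^2}=T_{11}$, so $l\equiv\pm1\pmod{13}$. As $H$ has index at most 6, it consists of all such $l$, and $h=2$. Taking $l\equiv2\pmod{N_5}$ and $l\equiv14\pmod{N_{13}}$ shows that $T_{11}=\psi(t_0)$ for some $t_0\ne0$. So $\cO$ is indexed by $l\in\bbZ_{13}^\times/\pm1$, and its six $T$-eigenvalues $\psi(t_0l^2)$ are distinct. We will estimate the compression $B$ of $SRS$ to the span of $\cO$ in two ways.

Let $Q$ be the projection onto the $\Gamma_5$-fixed vectors. Its compression to the span of $\cO$ commutes with $T$ and with every $G_l$, so is a scalar $q$. By \eqref{eq:y} and Lemma \ref{lem:borel}(b),
\[
\tfrac45=|\langle y,S_{13}P_5S_5y\rangle|\le q+\tfrac15(1-q),
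\]
so $q\ge\frac34$. Let $v$ be a unit vector in the span of $\cO$. The part of $Sv$ on which $T_5\ne1$ then has squared norm at most $1-q\le\frac14$. Since $S^2v=G_{-1}v=v$, we get
\begin{equation}\label{eq:lower}
\langle v,Bv\rangle=\langle Sv,RSv\rangle\ge-\tfrac14\cdot\tfrac14-\tfrac1{12}\cdot\tfrac34=-\tfrac18 .
\end{equation}

On the other hand, \eqref{eq:bruhat} and \eqref{eq:orbit} give
\[
12B_{lm}=\sum_{n\in\bbZ_{13}^\times}\psi(-nt_0b)\,\sigma_n(S_{11}),\qquad b=\frac lm+\frac ml\in\bbZ_{13}.
\]
Insert $S_{11}=\epsilon(7-5\eta_2)/65$ and sum over $n$. We find that $12\epsilon B_{lm}$ equals $8/5$ if $b=0$, equals $-4/5$ if $t_0b/2$ is a nonzero cube, and equals $1/5$ otherwise. As $l/m$ runs through $2^0,\dots,2^5$, the value of $b$ is $2,9,1,0,12,4$. So $12\epsilon B$ is one of the following three circulant matrices.
\[
\begin{array}{c|c}
5\times\text{first row}&5\times\text{eigenvalues}\\\hline
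(-4,1,1,8,1,1)&8,\ 2,\ -12\\
(1,-4,1,8,1,-4)&12,\ 3,\ -12\\
(1,1,-4,8,-4,1)&12,\ 3,\ -2,\ -17
\end{array}
\]
For either sign of $\epsilon$, the matrix $B$ has an eigenvalue at most $-\frac8{60}<-\frac18$. This contradicts \eqref{eq:lower}.
\end{proof}

\begin{prop}\label{prop:position}
The representation $\rho$ is in standard position at 13, with $\{e_0,e_1,e_2\}=\cO$. We may assume \eqref{eq:uv}, with $a=2/5$.
\end{prop}

\begin{proof}
Put $v=\sum_{l\in\bbZ_N^\times/H}\lambda(l)G_l1$. By Lemma \ref{lem:unit}, $v$ and $\bar v$ are fixed by $T_{13}$, and they are eigenvectors of the $G_l$ with cubic characters. By \eqref{eq:D} and \eqref{eq:orbit},
\[
|\langle\bar v,Sv\rangle|=\frac h{\sqrt{13}}\|v\|^2 .
\]
But $\langle\bar v,Sv\rangle=\langle\bar v,S_5P_{13}S_{13}v\rangle$, and by Lemma \ref{lem:borel}(a) this has modulus at most $\|v\|^2/\sqrt{13}$. So $h=1$, and equality holds throughout. Now $H$ consists of all cubes modulo 13, and the relations $T_{11}^{l^2}=T_{11}$ for $l\in H$ give $T_{11}=1$. Thus $T=\theta$, and $T$ fixes $\cO$.

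Equality has two consequences. First, $v=v'$, so $v$ generates a copy $W$ of $\pi_\lambda$ under $\Gamma_{13}$. Second, $\bar v$ is a multiple of $S_5P_{13}S_{13}v$. Since $T_5$ fixes $P_{13}S_{13}v$, the vector $\bar v$ is fixed by $S_5T_5S_5^{-1}$ as well as by $T_5$. These generate $\Gamma_5$. So $\Gamma_5$ fixes $\bar v$, and by symmetry it fixes $v$. Hence $W$ is a subrepresentation of $\rho$ isomorphic to $\pi_\lambda$, and its $T$-fixed plane is spanned by $v$ and $\bar v$. This is standard position.

By Lemma \ref{lem:standard}(c), $2\epsilon/5=a=\langle Se,RSe\rangle\ge-1/4$, so $\epsilon=1$. Comparing \eqref{eq:D} with Lemma \ref{lem:standard}(a), we see that $-z^2$ is a cube root of unity. So we can normalise to $z=\sqrt{-1}$.
\end{proof}

\section{End game}

So far the rank of $\cC$ is unknown, and the $f_t$ may be spread over many simple objects. It remains to rule this out.

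\begin{thm}\label{thm:main}
Let $\cC$ be a modular tensor category with $\dim\cC=\cD^2$. Then $\cC$ has rank 22, and its modular data is that of the centre of the extended Haagerup subfactor. Explicitly, $(\tilde S/\cD,\theta)$ is $\MD(13,5)$, with unit $e_1$, and with $f_t$ replaced by $-f_t$ for $t\in\{4,6,7,9\}$.
\end{thm}

\begin{proof}
Let $x\ne\pm e_i$ be a simple object. If $\theta_x=\psi(t)$ with $t\ne0$, put $l_x=\langle x,f_t\rangle$ and $j=\ind t$. Otherwise put $l_x=0$ and $j=0$. Decomposing $e_i$ into its components along $e$ and $W$ gives
\begin{equation}\label{eq:kl}
S(e_i,x)=k_x+l_xv_{i+j}.
\end{equation}
Since $d_x$ is an algebraic integer and $(\cD)=5\fp^2$, the numbers $5S(e_i,x)$ lie in the inverse different $\fp^{-2}$. Using $\sum_iv_i\eta_i=0$, we deduce that
\[
\Tr\big(5S(e_0,x)\eta_j\big)=5\sum_iS(e_i,x)\eta_{i+j}=-5k_x
\]
is an integer.

Count each twist $\theta_x$ with multiplicity $(5k_x)^2$. By Lemma \ref{lem:standard}(c) we obtain seven roots of unity with sum 2, invariant under $\theta\mapsto\theta^{l^2}$. Roots of order divisible by $25$, $65$ or $169$ have orbits of size at least 10, so do not occur. A root of order 13 has an orbit of size 6 with sum $(-1\pm\sqrt{13})/2$. The seventh root would then be 1, and the total would be irrational. So all seven are fifth roots of unity. As $S_{1x}\ne0$, each $x$ is therefore of exactly one of two kinds:
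\begin{enumerate}[(i)]
\item $\theta_x^5=1$, $l_x=0$ and $k_x\ne0$;
\item $\theta_x=\psi(t)$ with $t\ne0$, $l_x\ne0$ and $k_x=0$.
\end{enumerate}

By Verlinde's formula, the coefficient of $x$ in the square of $e_{o+1}$ is the integer $\langle Sx,Y\rangle$, where
\[
Y=\sum_{w\in\Phi}\frac{S(e_{o+1},w)^2}{S(e_o,w)}\,w .
\]
By \eqref{eq:kl}, the objects of kind (i) contribute $\sum k_ww=(Se-ae)/\sqrt3$ to $Y$. Those of twist $\psi(t)$ contribute $(v_{i+1}^2/v_i)f_t$, where $i=o+\ind t$. So $Y$ lies in the $S$-invariant space $W+\bbC e+\bbC Se$, and satisfies the hypothesis of Lemma \ref{lem:sum} with $\kappa=1$. Put $\mu_{\ind t}=\langle Sf_t,Y\rangle$. As $v_0v_1v_2=\pm13^{-2}$, that lemma gives
\[
\mu_0+\mu_1+\mu_2=\pm1 .
\]

Let $x$ be of kind (ii). It is orthogonal to $e$ and $Se$, and its projection to $W$ is $l_xf_t$. So $\langle Sx,Y\rangle=l_x\mu_{\ind t}$. The signed object $G_nx$ has projection $l_xf_{n^2t}$, and $\ind(n^2t)$ takes all three values as $n$ varies. Thus all three $l_x\mu_j$ are integers, and adding them shows that $l_x\in\bbZ$. But $f_t=\sum_{\theta_x=\psi(t)}l_xx$ is a unit vector, and no $l_x$ in this sum vanishes. Hence $f_t$ is a signed object.

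We now have the conclusions of Propositions \ref{prop:cubic} and \ref{prop:table}, with $(p,c,r)=(13,7,5)$. By Proposition \ref{prop:rest}, $(S,T)$ is $\MD(13,5)$ up to signs. Since $S_{11}=1/\cD=u_2$, the unit is $e_1$. The entry $u_2$ is the smallest in absolute value in its row, so that row is positive in the basis of simple objects. As $v_0<0<v_1,v_2$, exactly the $f_t$ with $\ind t=2$ change sign.

The modular data is therefore unique. The centre of $EH1$ has dimension $\cD^2$, so this is its modular data.
\end{proof}

This argument does not use Proposition \ref{prop:hoshi}. As a check, $\mathrm{Kl}(3)/13\approx0.074701$ and $-\mathrm{Kl}(1)/13\approx-0.159571$ agree with the entries called $a_1$ and $b_1$ in \cite[\S9]{GM}.

\section{Fusion categories of dimension $\cD$}\label{sec:fusion}

Theorem \ref{thm:main} applies to the centre of every spherical fusion category of dimension $\cD$, whatever its fusion rules. We can therefore run the method of \cite{MW} backwards, recovering information about the category from its centre.

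\begin{thm}\label{thm:fusion}
A unitary fusion category $\cF$ of global dimension $\cD$ has rank 6 or 8. If it has rank 6, it is equivalent to $EH1$.
\end{thm}

\begin{proof}
Let $F:Z(\cF)\to\cF$ be the restriction functor, and $n_w$ the multiplicity of $1$ in $F(w)$. The vector $(n_w)$ is fixed by $S$ and $T$ \cite[Theorem 1]{EG}, and $n_1=1$. By Theorem \ref{thm:main} it is $e_0+e_1+e_2+\sum n_i\alpha_i$, with $n_1+n_2+n_3=3$, where we now abbreviate $n_{\alpha_i}$ to $n_i$. The rank of $\cF$ is $\sum_wn_w^2$, so is 6, 8 or 12.

Give $K_0(\cF)$ the inner product in which the simple objects are orthonormal. Frobenius reciprocity and Verlinde's formula give
\begin{equation}\label{eq:gram}
\langle F(x),F(x')\rangle=\sum_wn_w\frac{S_{xw}S_{x'w}}{S_{1w}} .
\end{equation}
Evaluating, we find that $F(f_1)$, $F(f_2)$, $F(\beta_1)$ are orthogonal to $1$ and have Gram matrix
\[
\begin{pmatrix}5&10&10\\10&30&25\\10&25&24\end{pmatrix},
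\]
whatever the $n_i$ are. Put $\mathbf c=F(f_1)$, $\mathbf b=F(\beta_1)-2\mathbf c$ and $\mathbf b'=F(\beta_1)-F(f_2)$. Then
\[
\|\mathbf c\|^2=5,\qquad\|\mathbf b\|^2=\|\mathbf b'\|^2=4,\qquad\langle\mathbf b,\mathbf b'\rangle=-1,\qquad\mathbf b,\mathbf b'\perp\mathbf c .
\]

By \eqref{eq:gram}, the map $F(x)\mapsto(\sqrt{n_w/S_{1w}}\,S_{xw})_w$ is an isometry. It takes $1+F(\beta_1)$, $F(f_1)$, $F(f_2)$ to a basis of the vectors supported on the $e_i$. It takes $\sum_Ad_AA=\cD^{-1}\sum_xd_xF(x)$, where $A$ runs over the simple objects of $\cF$, to a vector supported at $w=1$. So $\sum_Ad_AA$ lies in the span of $1,\mathbf c,\mathbf b,\mathbf b'$. Its inner product with $F(x)$ is $d_x$, and therefore
\begin{equation}\label{eq:dims}
\sum_Ad_AA\approx1+9.6794\,\mathbf c+3.6511\,\mathbf b-2.6511\,\mathbf b' .
\end{equation}
In particular, every simple object other than $1$ is in the support of $\mathbf c$, $\mathbf b$ or $\mathbf b'$.

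Since $\langle\mathbf b,\mathbf b'\rangle$ is odd, each of $\mathbf b,\mathbf b'$ has four entries $\pm1$, and the union $U$ of their supports has 5 or 7 elements. Suppose the rank is 6 or 12. If the nonzero entries of $\mathbf c$ were $2,1$, orthogonality would make its support disjoint from $U$, and the rank would be 8 or 10. So $\mathbf c$ has five entries equal to 1, and the supports of $\mathbf b$ and $\mathbf b'$ each meet that of $\mathbf c$ in an even number of points. Rank 12 would require $U$ to meet the support of $\mathbf c$ in exactly one point. So the rank is 6.

Now $\mathbf b$ and $\mathbf b'$ are permutations of $(1,1,-1,-1,0)$ with inner product $-1$. The five pairs $(\mathbf b_A,\mathbf b'_A)$ must be $(-1,1)$, $(1,-1)$, $(s,s)$, $(0,-s)$, $(-s,0)$, for some $s=\pm1$. By \eqref{eq:dims}, the nontrivial simple objects have dimensions approximately
\[
3.377,\ 7.028,\ 8.679,\ 13.330,\ 15.982\qquad\text{or}\qquad3.377,\ 6.028,\ 10.679,\ 12.330,\ 15.982 .
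\]
The object $A$ of dimension $3.377$ is self-dual, and $d_A^2-1\approx10.406$ must be a sum of numbers in the list. This excludes the second list, and forces $A\otimes A\cong1\oplus A\oplus A'$ with $A'$ simple.

Rotation acts on the line $\Hom(1,A^{\otimes3})$ by a cube root of unity. This scalar is the indicator $\cD^{-1}\sum_x\langle A,F(x)\rangle d_x\theta_x^3$ \cite{NS07}, which lies in $\bbQ[\xi_{65}]$, so it is 1. The trivalent vertex therefore generates a trivalent category in the sense of \cite{MPS}, nondegenerate by unitarity, in which $\dim\Hom(1,A^{\otimes4})\le3$. By \cite{MPS}, such a category is either $SO(3)_q$ or $OSp(1|2)$, and in the latter the generator has dimension $-1$.

So it is $SO(3)_q$, the even part of Temperley--Lieb, and $1\oplus A$ carries a Q-system. We obtain a finite depth subfactor of index $1+d_A\approx4.377$, with an even part contained in $\cF$. Up to duality, extended Haagerup is the only finite depth standard invariant at this index (see \cite{BMPS,JMS}). Both of its even parts have dimension $\cD$, so one of them is all of $\cF$. Comparing ranks, $\cF$ is $EH1$.
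\end{proof}

In rank 8 there are at least the three categories $EH2$, $EH3$ and $EH4$ of \cite{GMPPS}. We do not know whether there are others.

\appendix
\section{Explicit matrices for the cubic principal series}\label{app}

The Weil representation of the hyperbolic plane acts on functions on $\bbZ_p^2$ by
\[
T\delta_{x,y}=\psi(xy)\delta_{x,y},\qquad S\delta_{x,y}=\frac1p\sum_{x',y'}\psi(-xy'-x'y)\delta_{x',y'},\qquad G_l\delta_{x,y}=\delta_{lx,ly}.
\]
The functions with $\phi(cx,y/c)=\lambda(c)\phi(x,y)$ form a subrepresentation, and Fourier transform in one variable identifies it with $\pi_\lambda$. For cubic $\lambda$ these functions are even, so $S^2=1$ and the sign inside $\psi$ is immaterial. An orthonormal basis is
\[
f_t=\frac{\lambda(t)}{\sqrt{p-1}}\sum_{x\ne0}\lambda(x)\delta_{x,t/x},\qquad f_+=\frac1{\sqrt{p-1}}\sum_{x\ne0}\lambda(x)\delta_{x,0},\qquad f_-=\frac1{\sqrt{p-1}}\sum_{x\ne0}\lambda(x)\delta_{0,1/x}.
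\]
The coefficients of a function in this basis can be read from its values at $(1,t)$, $(1,0)$ and $(0,1)$. For example,
\[
S(f_{t'},f_t)=\frac{\lambda(t/t')}p\sum_{x\ne0}\lambda(x)\psi(xt'+t/x)=\frac{\lambda(tt')}p\sum_{x\ne0}\lambda(x)\psi(x+tt'/x)=\frac{\mathrm{Kl}(tt')}p,
\]
where we use $\lambda^3=1$. The other formulas in \eqref{eq:model} follow in the same way from $\sum_x\lambda(x)\psi(nx)=\bar\lambda(n)g$.

\end{document}
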